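\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Detecting Two Mismatches Is Not Context-Free:\\
       A Polyhedral View of the Hamming Distance to Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A context-free grammar can check that the two halves of a word differ, although
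it cannot check that they agree.  Whether it can check that they differ in at
least \emph{two} positions has been asked since 2013.  We prove that it cannot.
The obstruction appears among binary words with five ones, and five is the
least possible number.

We then determine all sets $S\subseteq\N$ for which the words $uv$ with
$|u|=|v|$ and with Hamming distance between $u$ and $v$ in $S$ form a
context-free language.  Over two letters there are six such sets, the ones built
from parity and the test $u\ne v$.  Over three or more letters there are three.
We also show that, for $b\ge2$, a context-free language can separate binary
words at distance $a$ from those at distance $b$ only if $a$ and $b$ have
different parity.

The proofs restrict a language to words with a fixed number of ones and regard
these ones as points on a circle.  The accepted configurations form finitely
many cones with noncrossing generators.  Any such cone that contains infinitely
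many members of an explicit family with three mismatches also contains a
configuration with only one.
\end{abstract}

\section{Introduction}

\paragraph{Comparing the two halves of a word.}

The squares $uu$ are a textbook example of a language that is not context-free.
Their complement is context-free.  A pushdown automaton guesses one position at
which the halves differ, and it uses its stack to verify that the two letters it
has inspected lie half a word apart.  It is natural to ask how much more can be
learned about the difference between the halves.

For a word $w=c_1\cdots c_{2n}$, let
\[
   \delta(w)=|\{i:1\le i\le n,\ c_i\ne c_{i+n}\}|
\]
be its number of \emph{mismatches}.  This is the Hamming distance between the
halves of $w$, and also the distance from $w$ to the nearest square.  For an
alphabet $\Sigma$ and a set $S\subseteq\N=\{0,1,2,\ldots\}$, put
\[
   L_S(\Sigma)=\{w\in\Sigma^*: |w|\text{ is even and }\delta(w)\in S\}.
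\]
The condition $\delta\ge1$ is context-free.  The same question for $\delta\ge2$
was posed in 2013 and again in 2018~\cite{CSSE,CSTheory}, and we know of no
previous solution.

The two pairs of positions that witness two mismatches always cross, which
suggests a negative answer.  But a grammar is not obliged to find the
mismatches.  A binary word with an even number of ones has an even number of
mismatches, so for such a word one witness already proves $\delta\ge2$.  Words
with three ones can be handled by triangle inequalities.  A lower bound has to
exclude every indirect test of this kind.

\paragraph{Main results.}

Our central theorem answers the question.

\begin{theorem}[Two mismatches are not context-free]\label{thm:intro-main}
If a context-free language contains every binary word with five ones and
$\delta=3$, then it contains a binary word with five ones and $\delta=1$.
Consequently, over every alphabet with at least two letters, the words of even
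length with $\delta\ge2$ do not form a context-free language.
\end{theorem}

The number five is optimal by Proposition~\ref{prop:four}.  The first assertion
says more than the second, since it leaves the language free on all other words.
We say that a language \emph{separates distance $a$ from distance $b$} if it
contains every binary word with $\delta=a$ and no binary word with $\delta=b$.
Our second result settles the separation problem whenever $b\ge2$.

\begin{theorem}[Only parity separates]\label{thm:intro-separation}
Let $a\ge0$ and $b\ge2$.  Some context-free language separates distance $a$ from
distance $b$ if and only if $a\not\equiv b\pmod2$.
\end{theorem}

Combining the two theorems, with one further argument for larger alphabets,
gives a complete list of the context-free conditions on $\delta$.

\begin{theorem}[Classification of distance sets]\label{thm:intro-classification}
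Let $S\subseteq\N$.
\begin{enumerate}[label=(\roman*)]
\item If $|\Sigma|=2$, then $L_S(\Sigma)$ is context-free if and only if $S$ is
one of
\[
   \emptyset,\qquad \N,\qquad \N\setminus\{0\},\qquad
   2\N,\qquad 2\N\setminus\{0\},\qquad 2\N+1.
\]
\item If $|\Sigma|\ge3$, then $L_S(\Sigma)$ is context-free if and only if $S$
is $\emptyset$, $\N$, or $\N\setminus\{0\}$.
\end{enumerate}
\end{theorem}

In particular, $\delta\ge k$ and $\delta\ne k-1$ fail to be context-free for
every $k\ge2$.

\paragraph{Proof idea for the two-mismatch theorem.}

Join the ends of a binary word to form a circle.  A mismatch is then a one whose
antipode is a zero, and a word with five ones is described by the five gaps
between them.  We consider the gap vectors
\[
   x(R)=\bigl(R,\ 1,\ R^2,\ R+\tfrac13,\ R^2+\tfrac23\bigr),
\]
scaled to be integral.  Each has three mismatches.  By a theorem of Ginsburg and
Spanier, the gap vectors accepted by a context-free language are governed by
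finitely many cones.  Each generator of such a cone changes at most two gaps,
and the pairs of gaps changed by different generators do not cross.

One cone must contain $x(R)$ for infinitely many $R$.  The two pairs of long
gaps cross each other, so this cone can impose only one linear relation on them.
We show that this relation determines the three generators that supply the long
gaps.  In every case the cone reaches a configuration with one mismatch.  That
configuration may be far from $x(R)$, with its ones paired in a different way.
The grammar can guard against the nearby bad configurations, but not against
the distant ones as well.

\paragraph{Relation to previous work.}

The closest earlier result is in the discussion~\cite{CSTheory}, where the
condition $\delta\ge2$ was shown to be context-free on words with four ones and
the words with five ones were suggested as the next case.\footnote{The two
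online discussions~\cite{CSSE,CSTheory} are cited from memory, and we have not
been able to consult their present state.  No proof below depends on them.}
Apart from standard closure properties, our only external tool is the
Ginsburg--Spanier theorem on bounded context-free
languages~\cite{GinsburgSpanier1966}.  Section~\ref{sec:discussion} discusses
other uses of that theorem and neighbouring problems on repetitions.

\paragraph{Outline.}

Section~\ref{sec:gaps} introduces gap vectors and collects the positive results.
Section~\ref{sec:cones} passes from context-free languages to cones.
Section~\ref{sec:five} proves the two-mismatch theorem and derives a consequence
for primitive words.  Section~\ref{sec:even} treats words with an even number of
ones and proves the separation theorem.  Section~\ref{sec:classification} proves
the classification, and Section~\ref{sec:discussion} closes with related work
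and open problems.

\section{Words, gaps, and antipodal points}\label{sec:gaps}

We assume throughout that the alphabet contains $0$ and $1$.  We use the closure
of context-free languages under union, intersection with regular languages,
cyclic shift, and images and inverse images under finite-state transducers; see
\cite{HopcroftUllman1979,Maslov1973}.  The unit vectors of $\Q^k$ are
$e_1,\ldots,e_k$, and $|x|$ denotes the sum of the coordinates of a vector $x$.

\begin{definition}[Gap vectors]
For $x\in\Z_{>0}^k$, put
\[
   w(x)=10^{x_1-1}\,10^{x_2-1}\cdots10^{x_k-1}.
\]
For $x\in\Q_{>0}^k$, place points $P_1,\ldots,P_k$ in this order on a circle of
circumference $|x|$, so that the arc from $P_i$ to $P_{i+1}$ has length $x_i$.
Indices are read modulo $k$.  A point is \emph{unmatched} if its antipode is not
among $P_1,\ldots,P_k$.  We write $\delta(x)$ for the number of unmatched points.
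\end{definition}

The number $\delta(x)$ does not change when $x$ is scaled.  If $x$ is integral
and $|x|$ is even, then $\delta(w(x))=\delta(x)$, because each mismatch of a
binary word involves exactly one $1$.  Matched points come in pairs, so
$\delta(x)\equiv k\pmod2$.

\begin{example}
The vector $x=(2,2,1,1)$ gives $w(x)=101011$.  Its points lie at $0,2,4,5$ on a
circle of length $6$.  Only $2$ and $5$ are antipodal, so $\delta(x)=2$.
Accordingly, the halves $101$ and $011$ differ in two positions.
\end{example}

\begin{proposition}[The context-free cases]\label{prop:positive}
The language $L_S(\Sigma)$ is context-free for each set $S$ listed in
Theorem~\ref{thm:intro-classification}.
\end{proposition}

\begin{proof}
The cases $\emptyset$ and $\N$ are regular.  A word of even length has
$\delta\ge1$ exactly when it is a product of two words of odd length with
different central letters, which is a context-free condition.  Over two letters,
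the parity of $\delta$ is the parity of the number of ones, which is a regular
condition.
\end{proof}

\section{Context-free languages on a slice}\label{sec:cones}

The words $w(x)$ with $x\in\Z_{>0}^k$ form a regular language, which we call the
$k$th \emph{slice}.  We recall what a context-free language looks like on a
slice and then remove all congruence conditions from that description.

\subsection{Stratified sets}

The \emph{support} of a vector is the set of its nonzero coordinates.  Two pairs
$\{i,i'\}$ and $\{j,j'\}$ \emph{cross} if, after renaming, $i<j<i'<j'$.  A finite
set of nonzero vectors in $\Q_{\ge0}^k$ is \emph{stratified} if every support has
at most two elements and no two supports cross.  A \emph{linear set} is a set
$b+\N p_1+\cdots+\N p_r$ with \emph{base} $b\in\N^k$ and nonzero \emph{periods}
$p_1,\ldots,p_r\in\N^k$.

\begin{theorem}[Ginsburg--Spanier~{\cite[Theorem~2.1]{GinsburgSpanier1966}}]
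\label{thm:gs}
Let $a_1,\ldots,a_k$ be distinct letters and let $X\subseteq\N^k$.  The language
$\{a_1^{x_1}\cdots a_k^{x_k}:x\in X\}$ is context-free if and only if $X$ is a
finite union of linear sets, each with a stratified set of periods.
\end{theorem}

Finite-state transducers translate $w(x)$ into $a_1^{x_1}\cdots a_k^{x_k}$ and
back.  The theorem therefore applies equally to $\{w(x):x\in X\}$ when
$X\subseteq\Z_{>0}^k$.  Its sufficiency direction shows that the obstruction
cannot be found with fewer than five ones.

\begin{proposition}[At most four ones]\label{prop:four}
The binary words of even length with at most four ones and $\delta\ge2$ form a
context-free language.
\end{proposition}

\begin{proof}
With an even number of ones, $\delta\ge2$ is equivalent to $\delta\ge1$.  With a
single one, $\delta=1$.  A word with three ones is a cyclic shift of some $w(x)$,
and it has $\delta\ge2$ exactly when no gap equals $|x|/2$.  Up to rotation, the
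integral vectors of even sum with this property are
\[
   (q+r,\ r+p,\ p+q)\qquad\text{and}\qquad(2p+q+r,\ q,\ r),
   \qquad p,q,r\in\Z_{>0}.
\]
In the first family all gaps are below $|x|/2$, and in the second the first gap
is above it.  Both families are linear sets with stratified periods.
\end{proof}

\subsection{From linear sets to cones}

\begin{definition}[Stratified cone]
A \emph{stratified cone} is a set
\[
   C=\Bigl\{\sum_{p\in G}c_p\,p:\ c_p\in\Q_{>0}\Bigr\},
\]
where $G$ is stratified and linearly independent.  The elements of $G$ are the
\emph{generators} of $C$.
\end{definition}

All coefficients are required to be strictly positive.  Hence, if one point of
$C$ lies in $\Q_{>0}^k$, then every point does.  Rescaling a generator by a
positive rational does not change $C$.

\begin{lemma}[Cones of a context-free language]\label{lem:cones}
For every context-free language $L$ and every $k\ge1$, there is a finite family
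$\mathcal C$ of stratified cones with the following property.  A vector
$x\in\Q_{>0}^k$ lies in a member of $\mathcal C$ if and only if $w(m!\,x)\in L$
for all sufficiently large integers $m$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gs}, the set $X=\{x\in\Z_{>0}^k:w(x)\in L\}$ is a finite
union of linear sets with stratified periods.

\step{Making the periods independent.}
We recall the standard reduction.  A dependence among the periods of a linear
set can be written as $\sum_{i\in I}d_ip_i=\sum_{j\in J}d_jp_j$, with $I$ and $J$
disjoint, $I\ne\emptyset$, and positive integer coefficients.  By using this
identity repeatedly, we can represent each element of the set with fewer than
$d_i$ copies of $p_i$ for some $i\in I$.  The set is thus a finite union of
linear sets that each omit one period.  Subsets of stratified sets are
stratified, so by induction we may assume that the periods of each linear set
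are independent.

\step{Multiples of a fixed vector.}
Let $Y=b+\N p_1+\cdots+\N p_r$ be one of these linear sets, and suppose that
$m!\,x\in Y$ for infinitely many $m$.  Then $x$ and $b$ both lie in the span of
the periods, say $x=\sum_i\xi_ip_i$ and $b=\sum_i\beta_ip_i$.  By independence,
$m!\,x\in Y$ means that $m!\,\xi_i-\beta_i\in\N$ for all $i$.  This holds for
infinitely many $m$ if and only if
\[
   \beta_i\in\Z,\qquad \xi_i\ge0,\qquad\text{and}\qquad
   \beta_i\le0\ \text{ whenever }\xi_i=0
\]
for all $i$, and in that case it holds for all large $m$.

For each $Y$ whose base is an integer combination $\sum_i\beta_ip_i$ of its
periods, put into $\mathcal C$ the cone generated by $\{p_i:i\in I\}$ for every
$I$ containing $\{i:\beta_i>0\}$.  If $x$ lies in such a cone, then $m!\,x\in Y$
for all large $m$.  Conversely, if $m!\,x\in X$ for all large $m$, then some $Y$
contains infinitely many of these vectors, and $x$ lies in one of the cones
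attached to $Y$.
\end{proof}

\subsection{Large and small generators}

We will follow a polynomial curve to infinity inside one cone.  The generators
used unboundedly often along the curve give directions in which we may move
both forwards and backwards.

\begin{lemma}[Large generators]\label{lem:large}
Let $x(R)=z+v(R)$, where $v(R)=Rv_1+\cdots+R^hv_h$ and
$z,v_1,\ldots,v_h\in\Q^k$.  Suppose that a stratified cone $C$ contains $x(R)$
for infinitely many positive integers $R$.  Its generators can be divided into
\emph{large} and \emph{small} ones so that the following hold, where $W$ is the
span of the large generators.
\begin{enumerate}[label=(\roman*)]
\item The vectors $v_1,\ldots,v_h$ lie in $W$, and $v_h$ is a nonnegative
combination of large generators.
\item Every large generator vanishes in each coordinate in which all of
$v_1,\ldots,v_h$ vanish.
\item Some combination $q$ of the small generators, with all coefficients
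positive, satisfies $q-z\in W$.
\item For fixed $u\in W$ and $y\in C$, both $x(R)+u$ and $y+u+v(R)$ lie in $C$
for all sufficiently large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the generators contains infinitely many values of $x(R)$, so it
contains $z,v_1,\ldots,v_h$.  Thus $x(R)=\sum_pc_p(R)\,p$ for unique polynomials
$c_p$ of degree at most $h$.  Each $c_p$ is positive at infinitely many positive
integers, so it either tends to $+\infty$ or is a positive constant.  Call $p$
large in the first case and small in the second.  Then
\[
   v(R)=\sum_{p\text{ large}}\bigl(c_p(R)-c_p(0)\bigr)\,p.
\]
Comparing coefficients of powers of $R$ gives~(i).  Since generators are
nonnegative, a large generator makes every coordinate in its support tend to
infinity, which gives~(ii).  For~(iii), take $q=\sum_{p\text{ small}}c_p\,p$.  In
each of the two vectors in~(iv), the coefficients of the small generators are
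positive constants and those of the large generators tend to $+\infty$.
\end{proof}

The next lemma expresses the limitation imposed by the stack.  Among pairs of
gaps that cross one another, a stratified set can enforce at most one linear
relation.

\begin{lemma}[At most one relation]\label{lem:one-relation}
Let $G$ be a stratified set whose supports lie in $I=\{i_1<\cdots<i_{2h}\}$.  If
$W=\spn G$ contains $e_{i_j}+e_{i_{j+h}}$ for $1\le j\le h$, then $W$ has
codimension at most one in $\Q^I$.
\end{lemma}

\begin{proof}
Form the graph on $I$ whose edges are the two-element supports in $G$.  Then $W$
is the direct sum of the spaces $W_K=W\cap\Q^K$, where $K$ ranges over the
connected components.  A spanning tree of $K$ supplies $|K|-1$ independent
vectors, so $W_K$ has codimension at most one in $\Q^K$.  If $W_K$ contains one
unit vector, then following edges shows that it contains all unit vectors of
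$\Q^K$.

Call $K$ \emph{deficient} if $W_K\ne\Q^K$.  A deficient component contains either
both or neither of $i_j$ and $i_{j+h}$.  Otherwise, projecting
$e_{i_j}+e_{i_{j+h}}$ would put a unit vector in $W_K$.  Two deficient components
would therefore contain vertex-disjoint paths $\pi$ and $\pi'$ whose pairs of
endpoints cross.

No edge of $\pi$ crosses an edge of $\pi'$.  Hence $\pi$ stays on one side of
each edge of $\pi'$, and no edge of $\pi'$ crosses the pair of endpoints of
$\pi$.  But then $\pi'$ stays on one side of that pair, a contradiction.  So at
most one component is deficient.
\end{proof}

\section{The family \texorpdfstring{$x(R)$}{x(R)} and the two-mismatch theorem}
\label{sec:five}

In this section $k=5$.  We first describe the configurations with three
mismatches that a grammar must accept, and then the configurations with one
mismatch that it must reject.

\begin{lemma}[The test family]\label{lem:family}
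For every integer $R\ge1$, the vector
$x(R)=(R,\,1,\,R^2,\,R+\frac13,\,R^2+\frac23)$ satisfies $\delta(x(R))=3$.
\end{lemma}

\begin{proof}
Half of the circumference is $n=R^2+R+1$.  The five points lie at
$0$, $R$, $R+1$, $n$, and $n+R+\frac13$.  Modulo $n$, only the first and the
fourth coincide.
\end{proof}

\begin{lemma}[Five ways to have one mismatch]\label{lem:bad}
If $x\in\Q_{>0}^5$ satisfies one of the conditions in Table~\ref{tab:bad}, then
$\delta(x)=1$.
\end{lemma}

\begin{proof}
Condition $(B_i)$ reads $x_{i+1}=x_{i+3}$ and $x_{i+2}=x_{i-1}+x_i$.  It makes
both $x_{i+1}+x_{i+2}$ and $x_{i+2}+x_{i+3}$ equal to $|x|/2$.  Thus $P_{i+1}$ is
antipodal to $P_{i+3}$, and $P_{i+2}$ is antipodal to $P_{i+4}$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{@{}cllc@{}}
\toprule
Condition & \multicolumn{2}{c}{Equations} & Unmatched point\\
\midrule
$(B_1)$ & $x_2=x_4$, & $x_3=x_5+x_1$ & $P_1$\\
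$(B_2)$ & $x_3=x_5$, & $x_4=x_1+x_2$ & $P_2$\\
$(B_3)$ & $x_4=x_1$, & $x_5=x_2+x_3$ & $P_3$\\
$(B_4)$ & $x_5=x_2$, & $x_1=x_3+x_4$ & $P_4$\\
$(B_5)$ & $x_1=x_3$, & $x_2=x_4+x_5$ & $P_5$\\
\bottomrule
\end{tabular}
\caption{Configurations of five points with exactly one unmatched point.}
\label{tab:bad}
\end{table}

The vector $x(R)$ lies at bounded distance from $(B_2)$ and $(B_3)$.  Avoiding
these two conditions will restrict the small generators of a cone so much that
the cone meets $(B_1)$, $(B_4)$, or $(B_5)$.

\begin{proposition}[Five-point obstruction]\label{prop:five}
A stratified cone $C$ that contains $x(R)$ for infinitely many positive integers
$R$ contains a point satisfying one of $(B_1),\ldots,(B_5)$.
\end{proposition}

\begin{proof}
Suppose that it contains no such point.  Apply Lemma~\ref{lem:large} with
\[
   z=(0,1,0,\tfrac13,\tfrac23),\qquad v(R)=R\,(e_1+e_4)+R^2(e_3+e_5),
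\]
and let $W$ and $q$ be as in that lemma.

\step{Step 1: the large generators satisfy exactly one relation.}
By Lemma~\ref{lem:large}(i) and~(ii), $W$ lies in $H=\{x:x_2=0\}$ and contains
$e_1+e_4$ and $e_3+e_5$.  Lemma~\ref{lem:one-relation}, with $I=\{1,3,4,5\}$,
shows that $W$ has codimension at most one in $H$.  If $W=H$, then by
Lemma~\ref{lem:large}(iv) the cone contains
\[
   x(R)+\tfrac13(e_5-e_4)=(R,\,1,\,R^2,\,R,\,R^2+1)
\]
for large $R$, and this point satisfies $(B_3)$.  Hence there are exactly three
large generators, and
\[
   W=\{x:x_2=0,\ f(x)=0\},\qquad f(x)=\lambda(x_4-x_1)+\mu(x_5-x_3),
\]
for some rational $(\lambda,\mu)\ne(0,0)$.  We are free to multiply $f$ by a
nonzero constant.  Put $\kappa=f(z)=(\lambda+2\mu)/3$.

\step{Step 2: the small generators lie between two rays.}
Let $y\in C$ with $y_2=1$.  If $f(y)=\lambda$, then $e_2+e_4-y\in W$.
Lemma~\ref{lem:large}(iv) then puts $e_2+e_4+v(R)$ in $C$ for large $R$, and this
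point satisfies $(B_2)$.  In the same way, $f(y)=\mu$ puts $e_2+e_5+v(R)$ in $C$,
and this point satisfies $(B_3)$.

The set $\{f(y):y\in C,\ y_2=1\}$ is therefore an interval of $\Q$ that contains
$\kappa$ and avoids $\lambda$ and $\mu$.  It follows that $\lambda\ne\mu$ and
that the whole interval lies between $\lambda$ and $\mu$.  By scaling,
\begin{equation}\label{eq:sector}
   \min(\lambda,\mu)\,y_2\ \le\ f(y)\ \le\ \max(\lambda,\mu)\,y_2
\end{equation}
for every $y\in C$.  Each generator is a limit of points of $C$, so the
generators satisfy~\eqref{eq:sector} too.

A small generator $p$ is not in $W$, by linear independence.  Hence $p_2>0$,
since otherwise \eqref{eq:sector} would give $p_2=f(p)=0$.  After rescaling,
every small generator has the form
\begin{equation}\label{eq:small}
   p=e_2+\alpha e_j\quad(j\ne2,\ \alpha\ge0),\qquad
   \min(\lambda,\mu)\le f(p)\le\max(\lambda,\mu).
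\end{equation}
Since $q-z\in W$, we have $q_2=1$ and $f(q)=\kappa$.  In particular, $q$ is a
convex combination of vectors of the form~\eqref{eq:small}.  Adding to $q$ any
combination of the three large generators with positive coefficients gives a
point of $C$.  We now find a forbidden point of this form.

\step{Step 3: one of the coefficients vanishes.}
Suppose that $\mu=0$, and take $\lambda=1$.  Then $W=\{x:x_2=0,\ x_1=x_4\}$.  One
large generator is $e_1+e_4$, up to scaling, and the other two are supported in
$\{3,5\}$.  As $\{3,5\}$ crosses $\{1,4\}$, they are $e_3$ and $e_5$.
By~\eqref{eq:small}, small generators have $f\ge0$, so none involves the first
coordinate.  Thus $q_1=0$ and $q_4=\kappa=\frac13$.  For large $T$, the cone
contains
\[
   (\tfrac23,\ 1,\ T+\tfrac23,\ 1,\ T),
\]
which satisfies $(B_1)$.

Suppose that $\lambda=0$, and take $\mu=1$.  The same reasoning shows that the
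large generators are $e_3+e_5$, $e_1$, and $e_4$, and that $q_3=0$ and
$q_5=\kappa=\frac23$.  For large $T$, the cone contains
\[
   (T+\tfrac13,\ 1,\ \tfrac13,\ T,\ 1),
\]
which satisfies $(B_4)$.

\step{Step 4: the large generators in the remaining cases.}
From now on $\lambda\mu\ne0$, so $W$ contains no unit vector.  The support of a
large generator is then a pair of coordinates whose coefficients in $f$ have
opposite signs.  There are four such pairs, including $\{1,4\}$ and $\{3,5\}$,
and each determines the generator up to scaling.  By Lemma~\ref{lem:large}(i),
$e_3+e_5$ is a nonnegative combination of large generators, so we may take it to
be one of them.  No generator can then have support $\{1,4\}$ or $\{2,4\}$, as
both pairs cross $\{3,5\}$.  The three large generators must use the three pairs
other than $\{1,4\}$.

\step{Step 5: coefficients of equal sign.}
Take $\lambda=\rho>0$ and $\mu=1$.  Then $\rho\ne1$ and $\kappa=(\rho+2)/3$.  The
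large generators are
\[
   e_3+e_5,\qquad e_1+\rho e_5,\qquad e_4+\rho e_3.
\]
By~\eqref{eq:small}, a small generator has $f>0$, so its support is $\{2,4\}$ or
$\{2,5\}$.  Step~4 excludes the former.  Hence $q=e_2+\kappa e_5$, and $C$
contains
\[
   (r,\ 1,\ s+\rho t,\ t,\ s+\rho r+\kappa)\qquad\text{for all }r,s,t\in\Q_{>0}.
\]
If $\rho>1$, choose
\[
   s=t=1,\qquad r=\frac{\rho-\kappa}{\rho+1}=\frac{2(\rho-1)}{3(\rho+1)}>0.
\]
The resulting point satisfies $(B_1)$.  If $\rho<1$, choose
\[
   s=t=\frac{1-\rho}{3(1+\rho)^2}>0,\qquad r=(2+\rho)s.
\]
Then $s+\rho r+\kappa=1$ and $r=(s+\rho t)+t$, so the point satisfies $(B_4)$.

\step{Step 6: coefficients of opposite sign.}
Take $\lambda=\rho>0$ and $\mu=-1$, so that $\kappa=(\rho-2)/3$.  The large
generators are
\[
   e_3+e_5,\qquad e_1+\rho e_3,\qquad e_4+\rho e_5.
\]
The pairs $\{2,4\}$ and $\{2,5\}$ both cross $\{1,3\}$, so $q_4=q_5=0$.  The
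equation $f(q)=\kappa$ becomes $q_3=\rho q_1+\kappa$.  A small generator
$e_2+\alpha e_1$ has $-\rho\alpha\ge-1$ by~\eqref{eq:small}, and therefore
$q_1\le1/\rho$.  It follows that $C$ contains
\[
   (r,\ 1,\ s+\rho r+\kappa,\ t,\ s+\rho t)
   \qquad\text{for all rational }r>1/\rho\text{ and }s,t>0.
\]
If $\rho>1$, choose
\[
   s=t=1,\qquad r=\frac{\rho-\kappa}{\rho-1}=\frac{2(\rho+1)}{3(\rho-1)}.
\]
Here $r>1/\rho$ because $2\rho^2-\rho+3>0$, and the point satisfies $(B_1)$.  If
$\rho=1$, choose $r=2$ and $s=t=\frac13$.  The point is
$(2,1,2,\frac13,\frac23)$, which satisfies $(B_5)$.  If $\rho<1$, choose
\[
   s=\frac\rho3,\qquad t=\frac1\rho-\frac13,\qquad
   r=t+\frac{1+\rho}{3(1-\rho)}>\frac1\rho.
\]
Then $s+\rho t=1$ and $(1-\rho)r=s+t+\kappa$, so the point satisfies $(B_4)$.

Every case contradicts our assumption on $C$.
\end{proof}

\begin{theorem}[Three mismatches force one]\label{thm:main}
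Let $L$ be a context-free language that contains $w(m!\,x(R))$ for all integers
$m,R\ge3$.  Then $L$ contains a binary word with five ones and $\delta=1$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the family given by Lemma~\ref{lem:cones} for $k=5$.  Every
$x(R)$ with $R\ge3$ lies in a member of $\mathcal C$, so one member contains
infinitely many of them.  By Proposition~\ref{prop:five} and
Lemma~\ref{lem:bad}, this cone contains a positive vector $y$ with $\delta(y)=1$.
For large $m$, the word $w(m!\,y)$ lies in $L$, has even length, and has one
mismatch.
\end{proof}

The words in the hypothesis have five ones and $\delta=3$ by
Lemma~\ref{lem:family}, so Theorem~\ref{thm:intro-main} follows.

The same words are far from all proper powers.  Recall that a nonempty word is
\emph{primitive} if it is not of the form $u^p$ with $p\ge2$.  Primitive words
that stay primitive under small changes were studied by P\u{a}un, Santean,
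Thierrin, and Yu~\cite{PaunEtAl2002}.

\begin{corollary}[Robustly primitive words]
Over any alphabet with at least two letters, the primitive words that remain
primitive after every substitution of one letter do not form a context-free
language.
\end{corollary}

\begin{proof}
This language contains no word with $\delta=1$.  By Theorem~\ref{thm:main}, it
suffices to show that it contains $w=w(m!\,x(R))$ for $m,R\ge3$.  Let $w'$ differ
from $w$ in at most one position.  Then $\delta(w')\ge2$, so $w'$ is not a
square.  The word $w$ has two disjoint runs of zeros of length at least
$m!\,R^2-1\ge|w|/3$, and one of them survives in $w'$.  If $w'=u^p$ with $p\ge3$,
this run contains a cyclic shift of $u$, and so $w'$ consists of zeros.  This is
impossible, since $w'$ has at least four ones.
\end{proof}

\section{Even slices and the separation theorem}\label{sec:even}

We now turn to target distances $b\ge2$.  We first reach distance two from below
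and from above.  A padding construction then gives all other pairs.

\subsection{Reaching distance two}

\begin{proposition}[From below]\label{prop:below}
A context-free language that contains all binary squares with four ones contains
a binary word with $\delta=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cones}, it is enough to show that a stratified cone $C$
containing $x=(1,1,1,1)$ has a point with $\delta=2$.  The cone contains
$x+\tau p$ for every generator $p$ and every rational $\tau\ge0$.

Suppose that $2p_i>|p|$ for some generator $p$ and some $i$.  For
$\tau=2/(2p_i-|p|)$, the $i$th gap of $x+\tau p$ is half of the circle.  Its two
endpoints are antipodal.  The other two points lie in one open half-circle, so
they are unmatched and $\delta=2$.

Otherwise, every generator is a multiple of some $e_i+e_j$ with $i\ne j$.  The
supports cover $\{1,2,3,4\}$, and $\{1,3\}$ and $\{2,4\}$ cannot both occur.
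Hence some support consists of two cyclically adjacent indices.  The cone then
contains a rotation of $(2,2,1,1)$, which has $\delta=2$.
\end{proof}

\begin{proposition}[From above]\label{prop:above}
Let $h\ge2$, and let $L$ be a context-free language that contains every word
$w(x)$ of even length with $x\in\Z_{>0}^{2h}$ and $\delta(x)=2h$.  Then $L$
contains a word $w(y)$ of even length such that $y\in\Z_{>0}^{2h}$,
$\delta(y)=2$, and $P_i$ is antipodal to $P_{i+h}$ for all but one
$i\in\{1,\ldots,h\}$.
\end{proposition}

\begin{proof}
For $1\le i\le h$, put
\[
   t_i(x)=(x_i+\cdots+x_{i+h-1})-(x_{i+h}+\cdots+x_{i+2h-1}).
\]
The points $P_i$ and $P_{i+h}$ are antipodal exactly when $t_i(x)=0$.  We have
$t_i-t_{i+1}=2(x_i-x_{i+h})$ for $i<h$ and $t_h+t_1=2(x_h-x_{2h})$.  Hence the
map $t=(t_1,\ldots,t_h)\colon\Q^{2h}\to\Q^h$ is surjective, and its kernel is
spanned by the vectors $e_i+e_{i+h}$.

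\step{Configurations near a square.}
Let $v(R)=\sum_{i=1}^hR^i(e_i+e_{i+h})$, and fix $z\in\Q^{2h}$.  For large $R$,
the vector $z+v(R)$ is positive, and any $h+1$ consecutive gaps add up to more
than half of the circle.  Thus $P_i$ can be antipodal only to $P_{i+h}$, and
\begin{equation}\label{eq:near-square}
   \delta(z+v(R))=2\,|\{i:t_i(z)\ne0\}|\qquad\text{for all large }R.
\end{equation}

\step{Choosing the test family.}
Let $\mathcal C$ be the family of Lemma~\ref{lem:cones} for $k=2h$.  Choose
$z\in\Q^{2h}$ outside the hyperplanes $t_i=0$ and outside every proper subspace
spanned by generators of a member of $\mathcal C$.  Only finitely many proper
subspaces are excluded, so this is possible.  By~\eqref{eq:near-square}, the
vector $z+v(R)$ has $\delta=2h$ for large $R$.  Some $C\in\mathcal C$ therefore
contains it for infinitely many $R$.  Let $W$ be the span of the large
generators of $C$.  By Lemmas~\ref{lem:large} and~\ref{lem:one-relation}, $W$
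contains $\ker t$ and has codimension at most one.

\step{Removing all but one offset.}
We claim that some $z'\in z+W$ has exactly one nonzero value $t_i(z')$.  If
$W=\Q^{2h}$, this follows from the surjectivity of $t$.  Otherwise, $W$ is the
kernel of a nonzero form $g=\sum_j\gamma_jt_j$, and $g(z)\ne0$ by the choice of
$z$.  Pick $i$ with $\gamma_i\ne0$, and choose $z'$ with $t_i(z')=g(z)/\gamma_i$
and $t_j(z')=0$ for $j\ne i$.  Then $z'-z\in W$, as claimed.

By Lemma~\ref{lem:large}(iv), $z'+v(R)\in C$ for large $R$.  This vector has
$\delta=2$ by~\eqref{eq:near-square}, and a suitable multiple of it is the
required $y$.
\end{proof}

\subsection{Padding}

Say that \emph{$a$ forces $b$ over $\Sigma$} if every context-free language that
contains all nonempty words over $\Sigma$ with $\delta=a$ also contains a
nonempty word over $\Sigma$ with $\delta=b$.

\begin{lemma}[Padding]\label{lem:padding}
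If $a$ forces $b$ over $\Sigma$, then $sa+r$ forces $sb+r$ over $\Sigma$ for all
integers $s\ge1$ and $r\ge0$.
\end{lemma}

\begin{proof}
Consider the finite-state transduction
\[
   \varphi(c_1c_2\cdots c_\ell)=c_1^s1^r\;c_2^s0^r\cdots c_\ell^s0^r.
\]
If $w$ is nonempty and has even length, then
$\delta(\varphi(w))=s\,\delta(w)+r$.  Indeed, each old mismatch is repeated $s$
times, and the block $1^r$ faces a block $0^r$.  Let $L$ be context-free and
contain all nonempty words with $\delta=sa+r$.  Then $\varphi^{-1}(L)$ is
context-free and contains all nonempty words with $\delta=a$.  It therefore
contains a nonempty word with $\delta=b$, whose image lies in $L$ and has
$\delta=sb+r$.
\end{proof}

\begin{theorem}[Equal parity cannot be separated]\label{thm:separation}
If $b\ge2$ and $a\equiv b\pmod2$, then $a$ forces $b$ over $\{0,1\}$.
\end{theorem}

\begin{proof}
The case $a=b$ is trivial.  If $a<b$, apply Lemma~\ref{lem:padding} with
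$s=(b-a)/2$ and $r=a$ to the fact that $0$ forces $2$
(Proposition~\ref{prop:below}).  If $a>b$, then $a-b+2$ is even and at least $4$,
so it forces $2$ by Proposition~\ref{prop:above}.  Apply
Lemma~\ref{lem:padding} with $s=1$ and $r=b-2$.
\end{proof}

Distances of different parity are separated by counting ones modulo two.
Together with Theorem~\ref{thm:separation}, this proves
Theorem~\ref{thm:intro-separation}.

\section{Classifying the distance sets}\label{sec:classification}

One more ingredient is needed for larger alphabets.  With a third letter, even
the parity of the distance is out of reach.

\begin{lemma}[A third letter destroys parity]\label{lem:ternary}
If $\{0,1,2\}\subseteq\Sigma$, then $4$ forces $3$ and $5$ forces $4$ over
$\Sigma$.
\end{lemma}

\begin{proof}
Let $\psi$ be the finite-state transduction that replaces the third and fourth
occurrences of $1$ in a binary word by $2$.  Let $L$ be a context-free language
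containing all words with $\delta=4$.  If a binary word has four ones and
$\delta=4$, then every one faces a zero, so its image under $\psi$ also has
$\delta=4$.  We may therefore apply Proposition~\ref{prop:above}, with $h=2$, to
$\psi^{-1}(L)$.  It gives a word $w(y)$ with two unmatched ones in which either
$P_1,P_3$ or $P_2,P_4$ are antipodal.  Under $\psi$, this antipodal pair receives
the letters $1$ and $2$.  Thus $\psi(w(y))\in L$ has $\delta=3$.  The second
assertion follows from Lemma~\ref{lem:padding} with $s=r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-classification}]
The listed sets give context-free languages by Proposition~\ref{prop:positive}.
Conversely, suppose that $L_S(\Sigma)$ is context-free.  Intersecting with
$\{0,1\}^*$ shows that $L_S(\{0,1\})$ is context-free.

\step{Two letters.}
If $S$ contains an even number, then it contains every even number $b\ge2$ by
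Theorem~\ref{thm:separation}.  If $S$ contains an odd number, then it contains
every odd number $b\ge3$ by the same theorem, and hence also $1$ by
Theorem~\ref{thm:intro-main}.  The even part of $S$ is thus $\emptyset$,
$2\N\setminus\{0\}$, or $2\N$, and its odd part is $\emptyset$ or $2\N+1$.  These
combinations are the six sets in~(i).

\step{At least three letters.}
The set $S$ is still one of these six.  The sets $2\N$ and $2\N\setminus\{0\}$
contain $4$ but not $3$, while $2\N+1$ contains $5$ but not $4$.
Lemma~\ref{lem:ternary} excludes all three, which leaves the sets in~(ii).
\end{proof}

\section{Related work and open problems}\label{sec:discussion}

Restricting a language to a bounded regular set and studying the resulting
exponent vectors goes back to Ginsburg and
Spanier~\cite{GinsburgSpanier1964,GinsburgSpanier1966}.  They left open how to
decide whether a given finite union of linear sets has a stratified
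presentation.  Ibarra and Seki obtained decidable
cases~\cite{IbarraSeki2013}, and Leroux, Penelle, and Sutre treated the solution
sets of single systems of linear inequalities~\cite{LerouxEtAl2014}.  Cadilhac
recently reduced the solvability of polynomial equations over $\Q$ to the
general problem~\cite{Cadilhac2026}.

Several of our preliminary steps have counterparts in this literature.  The
passage to independent periods in Lemma~\ref{lem:cones} is classical.  Brough
analysed the spans of stratified period sets by grouping coordinates into
connected classes~\cite{Brough2014}, as we do in Lemma~\ref{lem:one-relation}.
Cadilhac's argument also clears denominators by scaling and moves in both
directions along periods that are used many times.  Such arguments about linear
spans are enough for Proposition~\ref{prop:above}.
Proposition~\ref{prop:five} also needs the inequalities that define the cone,
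since the forbidden point is found by a large deformation.

The distance to squares has been studied algorithmically by Bathie, Kociumaka,
and Starikovskaya~\cite{BathieEtAl2023}.  Shallit~\cite{Shallit2009} and
Gabric~\cite{Gabric2022} studied the Hamming distance between a word and its
cyclic shifts; for the shift by half the length, this distance is $2\delta$.
Among complements of sets of repetitions, the closest negative result is Tan's
theorem that the words which are not abelian squares do not form a context-free
language~\cite{Tan2011}.  It answers a question of Crochemore and is proved by
Ogden's lemma on a bounded regular set.  The best-known question of this type is
whether the primitive words are context-free~\cite{DomosiIto2014}.  Our results
do not settle it: the forbidden words that we produce are only one substitution
away from a square, and need not be powers themselves.

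\paragraph{Open problems.}
\begin{enumerate}[label=(\arabic*)]
\item For which odd $a\ge5$ can a context-free language separate distance $a$
from distance $1$?  These are the only pairs not decided here.  Indeed,
Theorem~\ref{thm:intro-separation} covers $b\ge2$, the nonsquares cover $b=0$,
and parity and Theorem~\ref{thm:intro-main} cover the other pairs with $b=1$.
\item Is the language of binary words with $\delta\ge2$ a finite intersection of
context-free languages?
\item For a fixed $p\ge3$, which conditions on the Hamming distance to the
nearest $p$th power are context-free?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BathieEtAl2023}
G.~Bathie, T.~Kociumaka, and T.~Starikovskaya.
Small-space algorithms for the online language distance problem for palindromes
and squares.  arXiv:2309.14788, 2023.

\bibitem{Brough2014}
T.~Brough.
Groups with poly-context-free word problem.
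\emph{Groups Complexity Cryptology}, 6:9--29, 2014.

\bibitem{Cadilhac2026}
M.~Cadilhac.
Rational polynomial solvability reduces to stratifiability of semilinear sets.
arXiv:2610.27482, 2026.

\bibitem{CSSE}
Computer Science Stack Exchange.
Is the language of pairs of words of equal length whose Hamming distance is 2 or
greater context-free?  Online question, 2013.

\bibitem{CSTheory}
M.~De~Biasi.
Is $\{ww'\mid\mathrm{HamDist}(w,w')>1\}$ context-free?
Theoretical Computer Science Stack Exchange, 2018.  With an answer on words with
four ones by D.~P\'alv\"olgyi (domotorp).

\bibitem{DomosiIto2014}
P.~D\"om\"osi and M.~Ito.
\emph{Context-Free Languages and Primitive Words}.
World Scientific, 2014.

\bibitem{Gabric2022}
D.~Gabric.
Words that almost commute.  arXiv:2110.01120, 2021.

\bibitem{GinsburgSpanier1964}
S.~Ginsburg and E.~H. Spanier.
Bounded ALGOL-like languages.
\emph{Transactions of the American Mathematical Society}, 113:333--368, 1964.

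\bibitem{GinsburgSpanier1966}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific Journal of Mathematics}, 16:285--296, 1966.

\bibitem{HopcroftUllman1979}
J.~E. Hopcroft and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem{IbarraSeki2013}
O.~H. Ibarra and S.~Seki.
On the open problem of Ginsburg concerning semilinear sets and related problems.
\emph{Theoretical Computer Science}, 501:11--19, 2013.

\bibitem{LerouxEtAl2014}
J.~Leroux, V.~Penelle, and G.~Sutre.
The context-freeness problem is coNP-complete for flat counter systems.
In \emph{Automated Technology for Verification and Analysis}, 2014.

\bibitem{Maslov1973}
A.~N. Maslov.
Cyclic shift operation for languages.
\emph{Problems of Information Transmission}, 9:333--338, 1973.

\bibitem{PaunEtAl2002}
G.~P\u{a}un, N.~Santean, G.~Thierrin, and S.~Yu.
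On the robustness of primitive words.
\emph{Discrete Applied Mathematics}, 117:239--252, 2002.

\bibitem{Shallit2009}
J.~Shallit.
Hamming distance for conjugates.  arXiv:0710.1234, 2007.

\bibitem{Tan2011}
S.~Tan.
The non-abelian squares are not context-free.  arXiv:1110.4136, 2011.

\end{thebibliography}

\end{document}
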